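# Exact and Higher-Order Optimality in Bayesian Change-Point Detection Under a Global False Alarm Probability Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tartakovsky (2008) posed the problem of minimizing the moments of the Bayesian detection delay when the probability of ever raising a false alarm is at most $\alpha$. He showed that a constant threshold on the average likelihood ratio is first-order optimal under an $r$-quick law of large numbers. We characterize the exactly optimal procedure for general dependent observations, every moment and every level. We prove first-order optimality of the constant threshold without any law of large numbers. Under a Hellinger separation condition, the constant threshold is optimal to within an explicit additive constant. If a weak law of large numbers also holds, a single procedure minimizes all $L^m$ norms of the delay to within $o(1)$. In the i.i.d. case we show that Tartakovsky's condition on the prior is necessary, and we find the minimal delay to within $o(1)$. The cost of not knowing the change point is its mutual information with the data, divided by the Kullback–Leibler number.

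*Keywords and phrases:* Bayesian change-point detection, global false alarm probability, optimal stopping, third-order optimality, mutual information, non-i.i.d. observations.

## 1. Introduction

Observations $X_1,X_2,\dots$ arrive one at a time, and their law changes at an unknown time $\lambda$. Given $\lambda=k$, the conditional density of $X_n$ is $f_0(X_n\mid X_1^{n-1})$ for $n<k$ and $f_1(X_n\mid X_1^{n-1})$ for $n\ge k$. Both densities may vary with $n$, and $f_1$ may vary with $k$. If they depend on neither $n$, $k$, nor the past, we speak of the i.i.d. case. We assume that $f_0$ and $f_1$ vanish on the same set.

Write $P_k,E_k$ for the law and expectation given $\lambda=k$, and $P_\infty,E_\infty$ when there is no change. The prior is $\pi_k=P(\lambda=k)$, $k\ge1$, and $P,E$ refer to the joint law of $\lambda$ and the data. Put
$$h_k=|\log\pi_k|,\qquad H_m=\sum_k\pi_kh_k^m,$$
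where only indices with $\pi_k>0$ are counted.

A procedure is a stopping time $\tau\in\{0,1,\dots,\infty\}$ for $\mathcal F_n=\sigma(X_0,X_1,\dots,X_n)$. Here $X_0$ is an independent uniform variable that allows randomization. Define
$$\mathrm{PFA}(\tau)=P_\infty(\tau<\infty),\qquad \Delta(\alpha)=\{\tau:\mathrm{PFA}(\tau)\le\alpha\},\qquad N(\tau)=(\tau-\lambda)^+ .$$
With $\|Y\|_m=(E|Y|^m)^{1/m}$ for $m>0$, the problem is to find and attain
$$V_m(\alpha)=\inf_{\tau\in\Delta(\alpha)}\|N(\tau)\|_m .$$
Since $P(\tau\ge\lambda)\ge1-\alpha$ on $\Delta(\alpha)$, conditioning on $\{\tau\ge\lambda\}$ multiplies $E N(\tau)^m$ by a factor between $1$ and $1/(1-\alpha)$. Our asymptotic results therefore also hold for the conditional moments used in [16]. Following [7], a procedure is first-, second- or third-order optimal if $\|N(\tau)\|_m$ equals $V_m(1+o(1))$, $V_m+O(1)$ or $V_m+o(1)$, respectively.

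Shiryaev [15] solved the i.i.d. problem with a geometric prior under the weaker constraint $P(\tau<\lambda)\le\alpha$. Tartakovsky and Veeravalli [18] developed a first-order theory for that constraint with dependent data. Tartakovsky [17] later relaxed its $r$-quick convergence assumption to $r$-complete convergence. Han, Tsung and Xian [10] obtained optimal procedures for Markov data under other loss functions.

Under the global constraint, Borovkov [5] studied curved boundaries for late changes, and Beibel [3] found approximately Bayes mixture rules for Brownian motion. The problem above is due to Tartakovsky [16]. His Theorems 2 and 4 show that the rule $\tau_{1/\alpha}$ defined in (2.1) is first-order optimal, with $V_m(\alpha)\sim|\log\alpha|/q$. They assume $H_m<\infty$, and either i.i.d. data or a law of large numbers for the log-likelihood ratio with limit $q$ and an $r$-quick left tail, $r\ge m$. The exact problem is left open there, even for i.i.d. data. Recent work of Saha and Ramdas [14] and of Bhattacharyya and Ramdas [4] treats unknown distributions under the same constraint, again to first order.

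More is known when the change point is fixed and the data are i.i.d. The one-sided sequential probability ratio test is then exactly optimal for the mean delay [6], and Lorden [12] identified its Bayes threshold. For composite alternatives, Pollak [13] and Fellouris and Tartakovsky [7] proved second- and third-order minimax properties of mixture tests. We know of no exact or higher-order optimality theorem for the discrete-time problem of [16].

We prove the following results.

1. In every model, an exactly optimal procedure compares an index, which does not depend on $\alpha$, with a constant (Theorem 1).
2. For $0<r\le\infty$, if any procedures attain the rate $|\log\alpha|/q$ optimally for all moments below $r$, then so does $\tau_{1/\alpha}$. Nothing is assumed about the model or the prior. This follows from Theorem 2, which also contains Theorem 4 of [16].
3. Under Hellinger separation, $\tau_{1/\alpha}$ is second-order optimal, with an explicit bound for every $\alpha$ (Theorem 3). A corrected threshold is third-order optimal for the mean and, under a weak law, for all moments at once (Theorems 4 and 5).
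4. In the i.i.d. case, $V_m(\alpha)<\infty$ if and only if $H_m<\infty$. The constant threshold is third-order optimal under exactly the hypotheses of [16, Theorem 2], and $V_m(\alpha)$ has the expansion (4.10) (Theorems 6 and 7).

Section 5 disproves two natural strengthenings of these results.

## 2. The Detection Procedures

Let $\Lambda_n^k=e^{Z_n^k}$ be the likelihood ratio of $P_k$ to $P_\infty$ on $\mathcal F_n$, so that $\Lambda_n^k=1$ for $n<k$. The likelihood ratio of $P$ to $P_\infty$ is the martingale $G_n=\sum_k\pi_k\Lambda_n^k$. The procedure of [16] is
$$\tau_A=\min\{n\ge0:G_n\ge A\},\qquad A>1. \tag{2.1}$$
By the maximal inequality, $\mathrm{PFA}(\tau_A)\le1/A$. We write $a=\log A$ and $N_A=N(\tau_A)$. The letter $C$ denotes constants that may depend on the model, the prior and $m$.

Let $\theta^k(b)=\min\{n\ge k:Z_n^k\ge b\}$. For $b>0$ this is the rule $\tau_{e^b}$ for the prior concentrated at $k$. Since $G_n\ge\pi_k\Lambda_n^k$,
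$$\tau_A\le\theta^k(a+h_k). \tag{2.2}$$
For every procedure $\sigma$, a change of measure gives
$$P(\sigma<\tau_A)=E_\infty[G_\sigma;\ \sigma<\tau_A]\le A\,\mathrm{PFA}(\sigma). \tag{2.3}$$

Telescoping $N(\tau)^m$ and changing measure, we obtain
$$EN(\tau)^m=E_\infty\sum_{n<\tau}S_n^{(m)},\qquad S_n^{(m)}=\sum_{k\le n}\pi_k\bigl[(n+1-k)^m-(n-k)^m\bigr]\Lambda_n^k. \tag{2.4}$$
Write $S_n=S_n^{(1)}$, so that $G_n-1\le S_n\le G_n$.

Let $k_0$ be the least $k$ with $\pi_k>0$. Replacing $\tau$ by $\tau\vee k_0$ changes neither its PFA nor its delay. Also $S_n^{(m)}>0$ for $n\ge k_0$. Since $P_\infty(\tau>k_0)\ge1-\alpha$ on $\Delta(\alpha)$, (2.4) shows that $V_m(\alpha)>0$ for $\alpha<1$.

For $n\ge k_0$ define the index
$$\Gamma_n=\operatorname*{ess\,inf}_{T>n}\ \frac{E_\infty\bigl[\sum_{j=n}^{T-1}S_j^{(m)}\bigm|\mathcal F_n\bigr]}{P_\infty(T=\infty\mid\mathcal F_n)}, \tag{2.5}$$
where $T$ ranges over stopping times. It is the least extra delay cost per unit of false alarm probability saved by not stopping at time $n$. Indices of this type are due to Gittins [8]; see also Bank and El Karoui [1].

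When $f_1$ does not depend on $k$, we also use the simpler procedure
$$\tilde\tau_A=\min\{n\ge0:G_n\ge A\beta_n\},\qquad \beta_n=\operatorname*{ess\,sup}_{T>n}\frac{P_\infty(T=\infty\mid\mathcal F_n)}{E_{n+1}[T-n\mid\mathcal F_n]}\le1. \tag{2.6}$$
The factor $\beta_n$ depends on neither the prior, the threshold, nor $m$.

## 3. Exact Optimality

We need a form of the standard Snell envelope argument. Its proof is in the Appendix.

**Lemma 1.** *Let $Y_n$, $n\ge s$, be nonnegative, adapted and $P_\infty$-integrable. Put*
$$\mathcal L_n(T)=1_{\{T<\infty\}}+\sum_{j=n}^{T-1}Y_j,\qquad u_n=\operatorname*{ess\,inf}_{T>n}E_\infty[\mathcal L_n(T)\mid\mathcal F_n],\qquad v_n=\min(1,u_n).$$
*Let $T\ge s$ be a stopping time.*

*(a) If $u_n\le1$ whenever $s\le n<T$, then*
$$E_\infty[\mathcal L_s(T)\mid\mathcal F_s]\le v_s+E_\infty[(1-u_T)^+;\ T<\infty\mid\mathcal F_s].$$

*(b) If $E_\infty\mathcal L_s(T)<\infty$, then*
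$$E_\infty\mathcal L_s(T)=E_\infty v_s+E_\infty\sum_{s\le n<T}(u_n-1)^++E_\infty[(1-u_T)^+;\ T<\infty].$$

For $B>0$ let
$$\tau_B^-=\min\{n\ge k_0:\Gamma_n\ge B\},\qquad \tau_B^+=\min\{n\ge k_0:\Gamma_n>B\}.$$

**Theorem 1 (Exact optimality).** *Let $m>0$ and $0<\alpha<1$, and suppose that $V_m(\alpha')<\infty$ for some $\alpha'<\alpha$. There are $B\ge V_m(\alpha)^m$ and $p\in[0,1]$ such that the procedure*
$$\tau_\alpha^*=\tau_B^-\ \text{ if }X_0\le p,\qquad \tau_\alpha^*=\tau_B^+\ \text{ otherwise}$$
*has $\mathrm{PFA}(\tau_\alpha^*)=\alpha$ and attains $V_m(\alpha)$. It also minimizes $EN(\tau)^m+B\,\mathrm{PFA}(\tau)$ over all procedures. Every optimal procedure $\tau\ge k_0$ satisfies $\tau_B^-\le\tau\le\tau_B^+$ almost surely.*

*Proof.* We first show that an optimum exists, by the compactness method of [2]. Describe a procedure by $q_n=P_\infty(\tau=n\mid X_1^n)$. Every adapted sequence with $q_n\ge0$ and $\sum q_n\le1$ arises in this way: take $\tau=\min\{n:q_0+\dots+q_n>X_0\}$. The set of these sequences is convex, and it is compact in the product of the weak\* topologies of $L^\infty$. On this set the functionals
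$$\mathrm{PFA}(\tau)=\sum_nE_\infty q_n,\qquad EN(\tau)^m=\sum_nE_\infty\bigl[S_n^{(m)}(1-q_0-\dots-q_n)\bigr]$$
are affine and lower semicontinuous. Hence an optimal $\tau\ge k_0$ exists, and $F=V_m^m$ is convex.

As $F$ is finite near $\alpha$, there is $B$ with $F(x)\ge F(\alpha)-B(x-\alpha)$ on $[0,1]$. Taking $x=1$, where $F(1)=0$, gives $B\ge F(\alpha)>0$. It follows that every optimal $\tau$ has $\mathrm{PFA}(\tau)=\alpha$ and minimizes $\mathrm{PFA}(\tau)+B^{-1}EN(\tau)^m$.

Apply Lemma 1 with $s=k_0$ and $Y_n=S_n^{(m)}/B$. Let $x(T)$ and $y(T)$ be the numerator and denominator in (2.5). Then
$$u_n-1=\operatorname*{ess\,inf}_{T>n}\bigl(x(T)/B-y(T)\bigr),$$
so $u_n\ge1$ if and only if $\Gamma_n\ge B$. If $u_n>1$, then $x(T)\ge B(y(T)+u_n-1)\ge Bu_ny(T)$ for every $T$, so $\Gamma_n>B$. If $\Gamma_n>B$, then $x(T)/B-y(T)\ge S_n^{(m)}(1/B-1/\Gamma_n)>0$ for every $T$, so $u_n>1$.

By Lemma 1 and (2.4), the minimizers are exactly the procedures with $\Gamma_n\le B$ for $k_0\le n<\tau$ and $\Gamma_\tau\ge B$ on $\{\tau<\infty\}$. Thus an optimal $\tau$ lies between $\tau_B^-$ and $\tau_B^+$, and
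$$\mathrm{PFA}(\tau_B^+)\le\alpha\le\mathrm{PFA}(\tau_B^-).$$
The procedure $\tau_\alpha^*$ is a minimizer for every $p$, and its PFA is continuous in $p$. Choose $p$ so that this PFA equals $\alpha$. ∎

## 4. Asymptotic Optimality and Asymptotic Performance

### 4.1. First-order optimality without a law of large numbers

Instead of comparing $\tau_A$ with an explicit lower bound, we compare it with its competitors by means of (2.3). Fix $m>0$ and consider two alternative conditions.

**(C1)** There is $r>m$ such that $V_r(\alpha)=O(\alpha^{-\delta})$ as $\alpha\to0$, for every $\delta>0$.

**(C2)** $H_m<\infty$, and for some $q_0>0$,
$$\sum_k\pi_k\sum_{n\ge1}n^{m-1}P_k(Z_{k+n-1}^k<q_0n)<\infty .$$

Condition (C1) only asks that some procedures have a higher moment growing more slowly than every power of $1/\alpha$. Condition (C2) is the left-tail condition of [16, Section 4.3.2], required for a single slope $q_0$, however small.

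**Theorem 2 (First-order optimality).** *Under (C1) or (C2), for every $\varepsilon>0$,*
$$V_m(\alpha)^m\le EN_{1/\alpha}^m\le V_m(\alpha^{1+\varepsilon})^m+o(1)\qquad\text{as }\alpha\to0. \tag{4.1}$$

*Proof.* Let $A=1/\alpha$. The left inequality holds because $\tau_A\in\Delta(\alpha)$.

Assume (C1), and put $\alpha_j=\alpha^{1+j\varepsilon}$. Choose $\sigma_j\in\Delta(\alpha_j)$ such that
$$EN(\sigma_1)^m\le V_m(\alpha_1)^m+\alpha,\qquad \|N(\sigma_j)\|_r\le C_\delta\,\alpha_j^{-\delta}\quad(j\ge2).$$
By (2.3), $P(\sigma_j<\tau_A)\le\alpha^{j\varepsilon}$. So almost surely there is a first $j$ with $\tau_A\le\sigma_j$, and therefore
$$N_A^m\le N(\sigma_1)^m+\sum_{j\ge2}N(\sigma_j)^m1_{\{\sigma_{j-1}<\tau_A\}}.$$
By Hölder's inequality, the sum has expectation at most
$$C_\delta^m\sum_{j\ge2}\alpha^{-m\delta(1+j\varepsilon)+(j-1)\varepsilon(1-m/r)}.$$
This tends to zero if $m\delta(1+2\varepsilon)<\varepsilon(1-m/r)$.

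Assume (C2), and put $M_k=\lceil(a+h_k)/q_0\rceil$. If $\lambda=k$ and $N_A\ge n>M_k$, then $Z_{k+n-1}^k<q_0n$ by (2.2). Hence, for every event $F$,
$$E[N_A^m;F]\le E[M_\lambda^m;F]+C\sum_k\pi_k\sum_{n>a/q_0}n^{m-1}P_k(Z_{k+n-1}^k<q_0n). \tag{4.2}$$
The last term tends to zero. For $\sigma\in\Delta(\alpha^{1+\varepsilon})$ take $F=\{\sigma<\tau_A\}$, so that $P(F)\le\alpha^\varepsilon$. Then
$$E[M_\lambda^m;F]\le C\bigl(a^m\alpha^\varepsilon+E[h_\lambda^m;F]\bigr)\to0$$
uniformly in $\sigma$. Since $N_A\le N(\sigma)$ outside $F$, (4.1) follows. ∎

To recover the explicit rate we use a weak law.

**(LLN)** There is $q\in(0,\infty)$ such that $M^{-1}\max_{1\le n\le M}Z_{k+n-1}^k\to q$ in $P_k$-probability as $M\to\infty$, for each $k$ with $\pi_k>0$.

**Corollary 1.**

*(i) Assume (C1) or (C2). If either $V_m(e^{-a})$ or $\|N_{e^a}\|_m$ is regularly varying in $a$, then $\|N_{1/\alpha}\|_m\sim V_m(\alpha)$.*

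*(ii) Let $0<r\le\infty$ and $q>0$. In any model, $V_m(\alpha)\sim|\log\alpha|/q$ for all $m<r$ if and only if $\|N_{1/\alpha}\|_m\sim|\log\alpha|/q$ for all $m<r$.*

*(iii) Assume (LLN). Assume also either (C2), or $V_r(\alpha)=O(|\log\alpha|)$ for some $r>m$. Then $N_A/\log A\to1/q$ in $L^m$, and $V_m(\alpha)\sim|\log\alpha|/q$.*

*Proof.* (i) The function $V_m(e^{-a})$ is positive and nondecreasing, so the term $o(1)$ in (4.1) is relatively negligible. Use (4.1) at $a$ and at $a/(1+\varepsilon)$, and let $\varepsilon\to0$.

(ii) Either statement implies (C1) for every $m<r$, so (i) applies.

(iii) Under $P_k$, (LLN) gives $(\theta^k(b)-k)/b\to1/q$ in probability. By (2.3) for the prior concentrated at $k$,
$$P_k\bigl(\tau_A<\theta^k((1-\varepsilon)a)\bigr)\le A^{-\varepsilon}.$$
Together with (2.2), this yields $N_A/a\to1/q$ in probability.

Under (C2), the family $(N_A/a)^m$ is uniformly integrable as $A\to\infty$ by (4.2). Under the other hypothesis, Theorem 2 bounds $N_A/a$ in $L^s$ for $m<s<r$, with the same consequence. Now apply (i). ∎

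The hypotheses of [16, Theorem 4] imply (LLN), and (C2) for every $m\le r$. So that theorem is a special case of (iii). Part (i) also allows random information rates and nonlinear growth of the log-likelihood ratio.

### 4.2. Second-order optimality

We now assume that the pre-change and post-change laws are separated in Hellinger distance over blocks of fixed length.

**(Sep)** There are an integer $d\ge1$ and $\rho\in(0,1)$ such that
$$E_k\bigl[(\Lambda_n^k/\Lambda_{n+d}^k)^{1/2}\bigm|\mathcal F_n\bigr]\le\rho\qquad\text{for all }k\ge1,\ n\ge k-1 .$$

The process $(\Lambda_n^k)^{-1/2}$ is a $P_k$-supermartingale. So (Sep) and Markov's inequality give
$$P_k(Z_{k+n-1}^k<b\mid\mathcal F_{k-1})\le e^{b/2}\rho^{\lfloor n/d\rfloor}. \tag{4.3}$$
Consequently (Sep) and $H_m<\infty$ imply (C2). Moreover, for $m>0$ and $b\ge0$,
$$E_k\bigl[(\theta^k(b)-k+1)^m\bigm|\mathcal F_{k-1}\bigr]\le C(1+b)^m. \tag{4.4}$$

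**Theorem 3 (Second-order optimality).** *Assume (Sep), and put $\kappa=d/(2|\log\rho|)$. For every $A>1$, every procedure $\sigma$ and every integer $j\ge0$,*
$$P_k\bigl(N_A>N(\sigma)+jd\bigr)\le\bigl(A\,\mathrm{PFA}(\sigma)/\pi_k\bigr)^{1/2}\rho^j. \tag{4.5}$$
*For $m\ge1$,*
$$\bigl\|(N_A-N(\sigma))^+\bigr\|_m\le d+\kappa\bigl[H_m^{1/m}+2m+\log^+(A\,\mathrm{PFA}(\sigma))\bigr]. \tag{4.6}$$
*In particular, for every $\alpha\in(0,1)$,*
$$\|N_{1/\alpha}\|_m\le V_m(\alpha)+d+\kappa\,(H_m^{1/m}+2m).$$

*Proof.* Let $s=\sigma\vee(k-1)$, so that $\Lambda_s^k=\Lambda_\sigma^k$. On the event in (4.5) we have $\sigma<\infty$ and $\tau_A>s+jd$, hence $\pi_k\Lambda_{s+jd}^k<A$. By Markov's inequality and (Sep), this event has probability at most
$$(A/\pi_k)^{1/2}\rho^j\,E_k\bigl[(\Lambda_\sigma^k)^{-1/2};\ \sigma<\infty\bigr].$$
Since $E_k[1/\Lambda_\sigma^k;\ \sigma<\infty]=\mathrm{PFA}(\sigma)$, the Cauchy–Schwarz inequality gives (4.5).

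Taking $j=\lfloor t/d\rfloor$ in (4.5) shows that $N_A-N(\sigma)$ exceeds
$$t=d+\kappa\bigl[h_k+\log^+(A\,\mathrm{PFA}(\sigma))+2x\bigr]$$
with $P_k$-probability at most $e^{-x}$, for every $x\ge0$. A standard exponential variable has $L^m$ norm at most $m$, so Minkowski's inequality gives (4.6). ∎

### 4.3. Third-order optimality

#### 4.3.1. The mean delay

We compare each procedure with a one-sided testing problem, in the spirit of [12] and [7]. The comparison is made only from the first time at which one of two competing procedures stops. Under $P_\infty$ that time is rarely finite, so the error is small.

**Theorem 4.** *Assume (Sep) and $H_1<\infty$, and suppose that $f_1$ does not depend on $k$. Then $\mathrm{PFA}(\tilde\tau_A)\le C/A$. For all $A\ge2$ and all procedures $\tau$,*
$$EN(\tilde\tau_A)-EN(\tau)\le A\bigl[\mathrm{PFA}(\tau)-\mathrm{PFA}(\tilde\tau_A)\bigr]+C\Bigl(\mathrm{PFA}(\tau)+\frac1A\Bigr)\log A. \tag{4.7}$$
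*In particular, $EN(\tilde\tau_A)=V_1(\mathrm{PFA}(\tilde\tau_A))+O(A^{-1}\log A)$.*

*Proof.* Take $T=\theta^{n+1}(\log2)$ in (2.6). Then $P_\infty(T=\infty\mid\mathcal F_n)\ge1/2$, and (4.4) gives $\beta_n\ge\beta_*$ for a constant $\beta_*>0$. Hence $\mathrm{PFA}(\tilde\tau_A)\le1/(A\beta_*)$. Also $\tilde\tau_A\le\tau_A$.

Let $\mathcal L_n$ be the loss of Lemma 1 for $Y_j=S_j/A$. By (2.4),
$$A\,E_\infty\mathcal L_0(\tau)=A\,\mathrm{PFA}(\tau)+EN(\tau).$$
Put $\sigma=\tau\wedge\tilde\tau_A$. The losses of the two procedures agree before time $\sigma$, and they agree entirely on $\{\sigma=\infty\}$.

Fix $n$ and work on $\{\sigma=n\}$. Since $f_1$ does not depend on $k$, for $j\ge n$ we have
$$G_j/A=Y_j'+M_j,\qquad Y_j'=A^{-1}S_n\Lambda_j^{n+1},\qquad M_j=A^{-1}\sum_{k>n}\pi_k\Lambda_j^k .$$
Here $M_j$ is a nonnegative $P_\infty$-martingale with $M_n\le1/A$. Let $\mathcal L',u',v'$ be the quantities of Lemma 1 for $Y'$. For $T>j$,
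$$E_\infty[\mathcal L_j'(T)\mid\mathcal F_j]=P_\infty(T<\infty\mid\mathcal F_j)+Y_j'\,E_{j+1}[T-j\mid\mathcal F_j].$$
The definition of $\beta_j$ now gives two facts:
$$u_j'\le1\ \text{ where }Y_j'<\beta_j,\qquad\qquad u_j'\ge\min(1,Y_j'/\beta_j).$$

For $n\le j<\tilde\tau_A$ we have $Y_j'<\beta_j$. At $j=\tilde\tau_A$ we have $Y_j'\ge\beta_j-M_j$, and so $(1-u_j')^+\le M_j/\beta_*$. Lemma 1(a) and optional sampling yield
$$E_\infty[\mathcal L_n'(\tilde\tau_A)\mid\mathcal F_n]\le v_n'+\frac1{A\beta_*}.$$
The change points after $n$ contribute
$$E_\infty[\mathcal L_n(\tilde\tau_A)-\mathcal L_n'(\tilde\tau_A)\mid\mathcal F_n]=\frac1A\sum_{k>n}\pi_kE_k[(\tilde\tau_A-k)^+\mid\mathcal F_n]\le\frac CA(1+a+H_1),$$
by (2.2) and (4.4). For the competitor, $Y_j\ge Y_j'$ gives $E_\infty[\mathcal L_n(\tau)\mid\mathcal F_n]\ge v_n'$.

Summing over $n$, we obtain
$$E_\infty\mathcal L_0(\tilde\tau_A)\le E_\infty\mathcal L_0(\tau)+CA^{-1}(\log A)\,P_\infty(\sigma<\infty).$$
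Since $P_\infty(\sigma<\infty)\le\mathrm{PFA}(\tau)+1/(A\beta_*)$, this is (4.7). ∎

#### 4.3.2. Higher moments

The next lemma reduces higher moments to the mean.

**Lemma 2.** *Let $m\ge1$. Let $Y_a$ and $Y_a+D_a$ be nonnegative. Suppose that $Y_a/a$ converges in $L^m$ to a positive constant as $a\to\infty$, and that $D_a$ is bounded in $L^m$. Then*
$$\|Y_a+D_a\|_m=\|Y_a\|_m+ED_a+o(1).$$

*Proof.* The case $m=1$ is trivial. For $m>1$ put $m'=m/(m-1)$ and $W_a=(Y_a/\|Y_a\|_m)^{m-1}$. Then $\|W_a\|_{m'}=1$ and $W_a\to1$ in probability, so $W_a\to1$ in $L^{m'}$. By Hölder's inequality,
$$\|Y_a+D_a\|_m\ge E[W_a(Y_a+D_a)]=\|Y_a\|_m+ED_a+E[(W_a-1)D_a],$$
and the last term tends to zero. Interchanging $Y_a$ and $Y_a+D_a$ gives the reverse inequality. ∎

**Theorem 5 (Third-order optimality).** *Let $m\ge1$, and assume (Sep), (LLN) and $H_m<\infty$.*

*(i) The procedure $\tau_\alpha^*$ of Theorem 1 for the first moment satisfies*
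$$\|N(\tau_\alpha^*)\|_m=V_m(\alpha)+o(1)\qquad\text{as }\alpha\to0 .$$

*(ii) Suppose also that $f_1$ does not depend on $k$. If $\alpha=\alpha(A)$ satisfies $0\le\alpha-\mathrm{PFA}(\tilde\tau_A)=o(1/A)$, then*
$$\|N(\tilde\tau_A)\|_m=V_m(\alpha)+o(1)\qquad\text{as }A\to\infty .$$

*Proof.* In case (i) let $T=\tau_\alpha^*$ and $A=B$. Then $A\ge V_1(\alpha)\to\infty$ by Corollary 1(iii). In case (ii) let $T=\tilde\tau_A$. In both cases we claim:

1. $T\le\tau_{2A}$ and $\mathrm{PFA}(T)=O(1/A)$.
2. $EN(\tau)-EN(T)\ge-A[\mathrm{PFA}(\tau)-\mathrm{PFA}(T)]-o(1)$ whenever $\mathrm{PFA}(\tau)=O(1/A)$.

In case (ii) both claims follow from Theorem 4. In case (i), claim 2 is part of Theorem 1, and $\Gamma_n\ge S_n\ge G_n-1$ gives $T\le\tau_{2A}$. Comparing $T$ with $\tau_A$ in Theorem 1 and using (4.6), we get
$$A\alpha\le1+EN_A-EN(T)\le C\bigl(1+\log^+(A\alpha)\bigr).$$
So $A\alpha$ is bounded, which completes claim 1.

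Choose $\tau\in\Delta(\alpha)$ with $\|N(\tau)\|_m\le V_m(\alpha)+o(1)$. Fix $Q\ge2$ and put $\tau'=\tau\wedge\tau_{QA}$. Both $\tau'$ and $T$ are at most $\tau_{QA}$, and both have PFA of order at most $1/A$. By (4.6), the nonnegative variables $N_{QA}-N(\tau')$ and $N_{QA}-N(T)$ are bounded in $L^m$.

Thus $D=N(\tau')-N(T)$ is bounded in $L^m$. Also $N(T)/a\to1/q$ in $L^m$, by Corollary 1(iii). Lemma 2 gives
$$\|N(\tau)\|_m\ge\|N(\tau')\|_m=\|N(T)\|_m+ED+o(1).$$
Since $\mathrm{PFA}(\tau')\le\alpha+1/(QA)$, claim 2 gives $ED\ge-1/Q-o(1)$. As $Q$ is arbitrary, $\|N(T)\|_m\le V_m(\alpha)+o(1)$. The reverse inequality holds because $T\in\Delta(\alpha)$. ∎

### 4.4. The i.i.d. case

Assume that the Kullback–Leibler number $I=E_1Z_1^1$ is positive and finite. Then (LLN) holds with $q=I$. Condition (Sep) holds with $d=1$ and $\rho=\int\sqrt{f_0f_1}$.

Given $\mathcal F_n$, a stopping time $T>n$ is a stopping time of a fresh i.i.d. sequence. Hence $\beta_n$ is the constant
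$$\beta=\sup_{T\ge1}\frac{P_\infty(T=\infty)}{E_1T},$$
and $\tilde\tau_A=\tau_{\beta A}$ for $\beta A>1$.

#### 4.4.1. Finiteness and optimality

**Theorem 6.**

*(i) For all $m>0$ and $\alpha\in(0,1)$, $V_m(\alpha)<\infty$ if and only if $H_m<\infty$.*

*(ii) Let $m=1$ and $H_1<\infty$. The procedures $\tau_B^-$ and $\tau_B^+$ stop at the first $n\ge k_0$ with $S_n\ge b_n$ and $S_n>b_n$, respectively. The thresholds $b_n$ are deterministic, $b_n\le\beta B$, and $b_n\to\beta B$.*

*(iii) Let $m\ge1$ and $H_m<\infty$, and put $\alpha_A=\mathrm{PFA}(\tau_A)$. As $A\to\infty$,*
$$EN_A=V_1(\alpha_A)+O(A^{-1}\log A),\qquad \|N_A\|_m=V_m(\alpha_A)+o(1).$$

*Proof.* (i) Sufficiency follows from (2.2) and (4.4). For necessity we count detection windows. Arguments of this kind underlie the known logarithmic lower bounds for late changes; see [5] and [11].

Let $\sigma\in\Delta(\alpha)$ have $EN(\sigma)^m<\infty$, and put $p=(1-\alpha)/2$. Let $t_k$ be the least integer $t\ge1$ with $P_k(N(\sigma)\ge t)\le p$. Then $E_kN(\sigma)^m\ge p(t_k-1)^m$, so $\sum_k\pi_kt_k^m<\infty$.

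The event $F_k=\{k\le\sigma<k+t_k\}$ has $P_k(F_k)\ge1-\alpha-p=p$. The divergence of $P_k$ from $P_\infty$ on $\mathcal F_{k+t_k-1}$ is $It_k$. The data-processing inequality therefore gives
$$It_k\ge p\log\frac1{P_\infty(F_k)}-\log2 .$$
Thus $P_\infty(F_k)\ge e^{-ct_k}$ with $c=(I+\log2)/p$.

At most $t$ of the events $F_k$ with $t_k=t$ can occur together. So the numbers $w_k=e^{-(c+1)t_k}$ satisfy
$$\sum_kw_k\le\sum_{t\ge1}te^{-t}<\infty .$$
If $\pi_k\ge w_k^2$, then $h_k\le2(c+1)t_k$. Otherwise $\pi_kh_k^m\le C\pi_k^{1/2}\le Cw_k$. Summing over $k$ gives $H_m<\infty$.

(ii) For $x>0$ put
$$\gamma_n(x)=\inf_{T\ge1}\frac{xE_1T+\sum_{i\ge1}\pi_{n+i}E_i(T-i)^+}{P_\infty(T=\infty)} .$$
Clearly $\gamma_n(x)\ge x/\beta$. Take $T_0$ with $E_1T_0<\infty$ and $P_\infty(T_0=\infty)>e^{-c}$ for some $c>0$. Using $T=T_0\wedge\min_i\theta^i(c+h_{n+i})$ and (4.4), we get
$$\gamma_n(x)\le\frac{xE_1T_0+C\sum_{k>n}\pi_k(1+c+h_k)}{P_\infty(T_0=\infty)-e^{-c}\sum_{k>n}\pi_k}.$$
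Thus $\gamma_n$ is finite, and $\gamma_n(x)\to x/\beta$ as $n\to\infty$. Being an infimum of affine functions of slope at least one, $\gamma_n$ is continuous and strictly increasing on $(0,\infty)$.

Conditioning on $\mathcal F_n$ in (2.5) gives $\Gamma_n\ge\gamma_n(S_n)$. Using stopping times of the fresh observations gives $\Gamma_n\le\gamma_n(x)$ for every rational $x\ge S_n$. Hence $\Gamma_n=\gamma_n(S_n)$, and we may take $b_n=\inf\{x>0:\gamma_n(x)\ge B\}$.

(iii) Apply Theorems 4 and 5(ii) to $\tau_A=\tilde\tau_{A/\beta}$. ∎

#### 4.4.2. Expansion of the minimal delay

Assume now that $Z_1^1$ is nonarithmetic under $P_1$. Put $\eta_b=\theta^1(b)$ and $U(b)=E_1\eta_b$. We use the following facts from renewal theory (see [9, Chapter III] and [19]), all as $b\to\infty$.

- Blackwell's theorem: $U(b+x)-U(b)\to x/I$ for each $x$.
- The overshoot $Z_{\eta_b}^1-b$ converges in law to a variable $\varkappa$. We put $\zeta=Ee^{-\varkappa}$ and $\bar\varkappa=E\varkappa$.
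- If $\varsigma^2=\operatorname{Var}_1Z_1^1<\infty$, then $U(b)=(b+\bar\varkappa)/I+o(1)$ and $\operatorname{Var}_1\eta_b\sim\varsigma^2b/I^3$. The standardized $\eta_b$ is asymptotically standard normal.

We also use [16, Lemma 3], which states that
$$A\,\mathrm{PFA}(\tau_A)\to\zeta\qquad\text{as }A\to\infty. \tag{4.8}$$

Let
$$\mathcal J=\sum_k\pi_kE_k\log\frac{P(\lambda=k\mid X_1,X_2,\dots)}{\pi_k}\ \in[0,H_1]$$
be the mutual information between $\lambda$ and the whole sequence. The following lemma is proved in the Appendix.

**Lemma 3.** *Let $m\ge1$ and $H_m<\infty$. Then $\xi_a=N_A-(\theta^\lambda(a)-\lambda)$ is bounded in $L^m$, and $E\xi_a\to\mathcal J/I$.*

**Theorem 7.** *Let $m\ge1$ and $H_m<\infty$, and put $b=\log(\zeta/\alpha)$. As $\alpha\to0$,*
$$V_m(\alpha)=\bigl[E_1(\eta_b-1)^m\bigr]^{1/m}+\frac{\mathcal J}{I}+o(1). \tag{4.9}$$
*This is attained by $\tau_A$ whenever $A\sim\zeta/\alpha$ and $\tau_A\in\Delta(\alpha)$. If $\varsigma^2<\infty$, then*
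$$V_m(\alpha)=\frac{|\log\alpha|+\log\zeta+\bar\varkappa+\mathcal J}{I}-1+\frac{(m-1)\varsigma^2}{2I^2}+o(1). \tag{4.10}$$

*Proof.* By (4.8), such thresholds $A$ exist, and they satisfy $\alpha-\mathrm{PFA}(\tau_A)=o(1/A)$. Theorem 5(ii) gives $V_m(\alpha)=\|N_A\|_m+o(1)$.

The variable $\theta^\lambda(a)-\lambda$ has the $P_1$-law of $\eta_a-1$. By Lemmas 2 and 3,
$$\|N_A\|_m=[E_1(\eta_a-1)^m]^{1/m}+\mathcal J/I+o(1).$$
Here $a-b\to0$. The difference $|\eta_a-\eta_b|$ is stochastically at most $\eta_{|a-b|}$, so it is bounded in $L^m$. Its mean tends to zero by Blackwell's theorem. Lemma 2 then allows us to replace $a$ by $b$, which proves (4.9).

Suppose that $\varsigma^2<\infty$. Put $\mu=U(b)-1$, $y=(\eta_b-1-\mu)/\mu$ and $\phi(y)=(1+y)^m-1-my$. Then
$$E_1(\eta_b-1)^m=\mu^m\bigl(1+E_1\phi(y)\bigr).$$
The variable $\sqrt\mu\,y$ converges in law and in second moment to $\mathcal N(0,\varsigma^2/I^2)$. So $\mu y^2$ is uniformly integrable.

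By (4.3), $\mu E_1[\phi(y);\ y>K]\to0$ for a sufficiently large constant $K$. On $[-1,K]$ we have $0\le\phi(y)\le Cy^2$, and $\phi(y)/y^2\to m(m-1)/2$ as $y\to0$. Hence
$$\mu E_1\phi(y)\to\frac{m(m-1)\varsigma^2}{2I^2}.$$
It follows that $[E_1(\eta_b-1)^m]^{1/m}=\mu+(m-1)\varsigma^2/(2I^2)+o(1)$, and (4.10) follows. ∎

**Remark 1.** A known change point has $\mathcal J=0$. So (4.9) says that not knowing the change point costs $\mathcal J/I+o(1)$ observations, for every $m\ge1$.

**Remark 2.** For $m=1$, an expansion of the delay of $\tau_A$ is stated without proof in [16, Section 4.2.2], under a second moment condition. The constant written there as $-\sum_k\pi_kC_k^\pi(I)$ equals $\mathcal J$. That formula omits the term $-1$, and it does not concern the infimum over $\Delta(\alpha)$.

## 5. Examples

### 5.1. Exponential observations

Let the mean of i.i.d. exponential observations change from $1$ to $1+Q$, with $Q>0$. Under $P_1$, the increment $Z_1^1$ is $-\log(1+Q)$ plus an exponential variable of mean $Q$. Thus
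$$I=Q-\log(1+Q),\qquad\zeta=\frac1{1+Q},\qquad\bar\varkappa=\varsigma=Q .$$
Since $\log\zeta+\bar\varkappa=I$, formula (4.10) becomes
$$V_m(\alpha)=\frac{|\log\alpha|+\mathcal J}{I}+\frac{(m-1)Q^2}{2I^2}+o(1).$$

### 5.2. Autoregressive and mixture models

Consider a mean shift in Gaussian $\mathrm{AR}(p)$ noise, as in [16, Section 5.2], with information rate $q>0$. Any $p+1$ consecutive post-change innovations include one with the steady-state shift. That innovation has Hellinger affinity $e^{-q/4}$, and the others have affinity at most one. So (Sep) holds with $d=p+1$ and $\rho=e^{-q/4}$. Condition (LLN) also holds, and Theorems 3 and 5(i) apply.

In the model of [16, Section 5.4], the pre-change law is a mixture of two i.i.d. laws with densities $g_1,g_2$. The post-change data are i.i.d. with a third density $f_1$. For some $\mathcal F_n$-measurable $w\in[0,1]$,
$$\frac{\Lambda_n^k}{\Lambda_{n+d}^k}=w\prod_{i=n+1}^{n+d}\frac{g_1(X_i)}{f_1(X_i)}+(1-w)\prod_{i=n+1}^{n+d}\frac{g_2(X_i)}{f_1(X_i)}.$$
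Hence the left side of (Sep) is at most $(\int\sqrt{f_1g_1})^d+(\int\sqrt{f_1g_2})^d$, which is less than one for large $d$. If the two Kullback–Leibler numbers are finite, (LLN) holds with $q$ equal to the smaller one. Theorems 3, 4 and 5 all apply.

### 5.3. Theorem 2 fails when $r=m$

Fix $m>0$ and a prior with $H_m<\infty$. Let the first observation also reveal an integer $D\ge1$, whose law under every hypothesis is
$$P(D=t)\propto t^{-m-1}/\log(t+1).$$
Given $D$, the data are independent Gaussian variables of unit variance. The $n$th has mean $1$ if $n\ge\lambda$ and $n>D$, and mean $0$ otherwise. Then $Z_{k+n-1}^k/n\to1/2$ almost surely under $P_k$.

Since $G_n=1$ for $n\le D$ and $ED^m=\infty$, we have $EN_A^m=\infty$ for every $A>1$.

Now choose $t_\alpha=O(\alpha^{-1/m})$ with $P(D>t_\alpha)\le\alpha/2$. Let $\sigma=1$ if $D>t_\alpha$, and $\sigma=\tau_{2/\alpha}$ otherwise. Then $\sigma\in\Delta(\alpha)$, and by (2.2),
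$$N(\sigma)\le D1_{\{D\le t_\alpha\}}+\eta' .$$
Here $\eta'$ is the passage time of an $\mathcal N(1/2,1)$ random walk over $\log(2/\alpha)+h_\lambda$. We have $E[D^m;\ D\le t_\alpha]=O(\log|\log\alpha|)$. Also $\eta'/|\log\alpha|\to2$ in $L^m$, by the strong law and (4.4).

The lower bound of [16, Theorem 1] gives $V_m(\alpha)\ge(2+o(1))|\log\alpha|$ here. Therefore $V_m(\alpha)\sim2|\log\alpha|$. The first-order rate is attainable in this model, yet every constant threshold has an infinite $m$th moment.

### 5.4. The constant threshold need not be third-order optimal

Let the first observation also reveal a fair coin $D\in\{1,2\}$. Given $D=i$, let the model be that of Section 5.1 with parameter $Q_i$. Then (Sep) holds, and $f_1$ does not depend on $k$. Assume $H_1<\infty$.

The product $I\zeta$ tends to $0$ as $Q\to0$ and to $1$ as $Q\to\infty$. So we may choose $Q_1,Q_2$ with $I_1\zeta_1\ne I_2\zeta_2$.

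Use the threshold $Ae^{x_i}$ when $D=i$. By (4.8), Lemma 3 and Blackwell's theorem, the PFA and the mean delay are
$$\frac{\zeta_1e^{-x_1}+\zeta_2e^{-x_2}+o(1)}{2A}\qquad\text{and}\qquad EN_A+\frac12\Bigl(\frac{x_1}{I_1}+\frac{x_2}{I_2}\Bigr)+o(1).$$
The vectors $(\zeta_1,\zeta_2)$ and $(1/I_1,1/I_2)$ are not parallel, so some small $(x_1,x_2)$ lowers both quantities. Hence
$$\liminf_{A\to\infty}\bigl[EN_A-V_1(\mathrm{PFA}(\tau_A))\bigr]>0 .$$
The bounded error in Theorem 3 therefore cannot be replaced by $o(1)$, even with exact calibration. The factor $\beta_n$ in (2.6) removes this error, by Theorem 4.

## 6. Concluding Remarks

1. The indices $\Gamma_n$ and $\beta_n$ are defined by optimal stopping problems, and we have no closed form for them in general. In the i.i.d. case, Theorem 6(iii) shows that little is lost by using $\tau_A$, which needs neither index.

2. Corollary 1(ii) is an exact criterion for an open range of moments. At a single moment, (C1) and (C2) are only sufficient conditions. Section 5.3 shows that they cannot simply be omitted.

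3. The second- and third-order results are proved for $m\ge1$. We obtain an explicit expansion of $V_m(\alpha)$ only for nonarithmetic i.i.d. models.

## Appendix

**Proof of Lemma 1.** Consider the family of variables $E_\infty[\mathcal L_{n+1}(T)\mid\mathcal F_{n+1}]$ with $T\ge n+1$. It is closed under pairwise minima and contains the constant $1$. Its essential infimum $v_{n+1}$ is therefore the decreasing limit of a sequence of its members bounded by $1$. Hence
$$u_n=Y_n+E_\infty[v_{n+1}\mid\mathcal F_n],\qquad E_\infty[Y_n+v_{n+1}-v_n\mid\mathcal F_n]=(u_n-1)^+ .$$
Summing over $s\le n<T\wedge t$, we get
$$E_\infty\Bigl[\sum_{s\le n<T\wedge t}Y_n+v_{T\wedge t}\Bigm|\mathcal F_s\Bigr]=v_s+E_\infty\Bigl[\sum_{s\le n<T\wedge t}(u_n-1)^+\Bigm|\mathcal F_s\Bigr].$$
On $\{T\le t\}$ we have $v_T=1-(1-u_T)^+$.

For (a), discard the nonnegative term $v_t1_{\{T>t\}}$ and let $t\to\infty$. For (b), take expectations and note that
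$$E_\infty[v_t;\ T>t]\le E_\infty[\mathcal L_t(T);\ T>t]\to0$$
by dominated convergence. ∎

**Proof of Lemma 3.** Fix $k$ with $\pi_k>0$. Apply (4.5) with $\sigma=\theta^k(a)$. Apply it again for the prior concentrated at $k$, with $\sigma=\tau_A$. Together these give
$$P_k(|\xi_a|>j)\le2e^{h_k/2}\rho^j .$$
Therefore $E_k|\xi_a|^s\le C_s(1+h_k)^s$ for every $s>0$, and $\xi_a$ is bounded in $L^m$.

Put $\ell_n=\log G_n-Z_n^k$. Then $e^{\ell_n}=\pi_k/P(\lambda=k\mid\mathcal F_n)$ is at least $\pi_k$ and has $P_k$-mean one. So $\ell_n$ is bounded in $L^2(P_k)$. By martingale convergence, it tends almost surely to
$$\ell_\infty=\log\frac{\pi_k}{P(\lambda=k\mid X_1,X_2,\dots)} .$$
Since $\mathcal J=-\sum_k\pi_kE_k\ell_\infty$, dominated convergence in $k$ reduces the lemma to
$$E_k\xi_a\to-E_k\ell_\infty/I. \tag{A.1}$$

For $n\ge k$ put
$$\theta_n(b)=\min\{j>n:Z_j^k\ge b\},\qquad \xi_{a,n}=\theta_n(a-\ell_n)-\theta_n(a).$$
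Given $\mathcal F_n$, the variable $|\xi_{a,n}|$ is stochastically at most $\eta_{|\ell_n|}$. By (4.4), $\xi_{a,n}$ is bounded in $L^2(P_k)$, uniformly in $a$ and $n$. Its conditional mean is $U(a-\ell_n-Z_n^k)-U(a-Z_n^k)$. Blackwell's theorem and dominated convergence give
$$\lim_{a\to\infty}E_k\xi_{a,n}=-E_k\ell_n/I. \tag{A.2}$$

Fix $\delta>0$ and consider the event
$$\Bigl\{\sup_{j\ge n}|\ell_j-\ell_n|\le\delta,\quad\tau_A>n,\quad\theta^k(a)>n\Bigr\}.$$
Its probability tends to one when $a\to\infty$ and then $n\to\infty$. On this event $\xi_a=\tau_A-\theta_n(a)$. Moreover, both $\tau_A$ and $\theta_n(a-\ell_n)$ lie between $\theta_n(a-\ell_n-\delta)$ and $\theta_n(a-\ell_n+\delta)$.

These two bounds are integers, and their conditional mean difference tends to $2\delta/I$ by Blackwell's theorem. So they differ with probability at most $2\delta/I+o(1)$ as $a\to\infty$. Since $\delta$ is arbitrary,
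$$\lim_{n\to\infty}\limsup_{a\to\infty}P_k(\xi_a\ne\xi_{a,n})=0 .$$
By the $L^2$ bounds, the same holds with $E_k|\xi_a-\xi_{a,n}|$ in place of the probability. Now (A.2) and $E_k\ell_n\to E_k\ell_\infty$ give (A.1). ∎
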